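\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\newcommand{\malv}{{\bf FQSym}}
\newcommand{\h}{{\cal H}}
\newcommand{\D}{{\cal D}}
\newcommand{\KL}{{\cal K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lie}{\mathfrak{l}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\bl}{{\bf l}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bv}{{\bf v}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tdelta}{\tilde{\Delta}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Free and cofree Hopf algebras, trees, and Kazhdan-Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{lemme}{\indent Lemma}
\newtheorem{defi}[lemme]{\indent Definition}
\newtheorem{prop}[lemme]{\indent Proposition}
\newtheorem{theo}[lemme]{\indent Theorem}
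\newtheorem{cor}[lemme]{\indent Corollary}

\begin{document}

\maketitle

ABSTRACT: by a theorem of Foissy, a connected bidendriform bialgebra is a Hopf algebra of decorated
planar rooted trees. We describe the larger class of graded connected Hopf algebras which are free
and cofree. Over any field they are classified, with or without their grading, by their
indecomposable primitive elements. In particular, the Malvenuto-Reutenauer Hopf algebra is
isomorphic, as a non-graded Hopf algebra, to the Hopf algebra of undecorated planar rooted trees.
In characteristic zero we determine which formal series occur. The criterion given in the literature
is false, and the correct one is expressed by the equivariant Kazhdan-Lusztig polynomials of the
braid matroids. We also prove a hard Lefschetz theorem for the square of the antipode, which gives
the Jordan form of the antipode in every degree.\\

RESUME : d'apr\`es un th\'eor\`eme de Foissy, une big\`ebre bidendriforme connexe est une alg\`ebre
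de Hopf d'arbres plans d\'ecor\'es. Nous d\'ecrivons la classe plus vaste des alg\`ebres de Hopf
gradu\'ees connexes, libres et colibres. Sur tout corps, elles sont class\'ees, avec ou sans leur
graduation, par leurs \'el\'ements primitifs ind\'ecomposables. En caract\'eristique nulle, nous
d\'eterminons leurs s\'eries formelles : le crit\`ere donn\'e dans la litt\'erature est faux, et le
bon crit\`ere fait intervenir les polyn\^omes de Kazhdan-Lusztig \'equivariants des matro\"ides de
tresses. Un th\'eor\`eme de Lefschetz difficile pour le carr\'e de l'antipode donne enfin la forme de
Jordan de l'antipode.\\

\tableofcontents

\section*{Introduction}

The Malvenuto-Reutenauer Hopf algebra $\malv$ and the Hopf algebras $\h^\D$ of planar rooted trees
decorated by a set $\D$ are free and cofree. Foissy \cite{Foissy1} explained this resemblance by a
rigidity theorem, valid over any field: every connected bidendriform bialgebra is the augmentation
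ideal of some $\h^\D$. Hence $\malv$ is isomorphic to some $\h^\D$, and in characteristic zero its Lie
algebra of primitive elements is free, as conjectured in \cite{Duchamp}. The theorem also says which
formal series $R(X)=\sum \dim(H_n)X^n$ occur: the series $(R-1)/R^2$, which counts the decorations,
must have nonnegative coefficients. What does this theorem become when the dendriform operations are
dropped, and $H$ is only supposed to be free and cofree?

Let $\g$ be the Lie algebra of primitive elements of $H$, let $H_+$ be its augmentation ideal, and put
$$W(H)=\g/(\g\cap H_+^2).$$
The closest earlier work is \cite{Foissy2}. It is proved there that, if the characteristic is not $2$
and the $H_n$ are finite-dimensional, then $H$ is self-dual and is determined by the graded space
$W(H)$, or equivalently by $R(X)$. We begin with a short proof of this classification which needs
neither hypothesis, and we show that $\dim W(H)$ is a complete invariant of the non-graded Hopf algebra
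(theorem \ref{theoclass}). So, over any field, the Hopf algebra attached to a connected bidendriform
bialgebra depends only on its dimension, and no decoration is needed to describe $\malv$ (corollary
\ref{corbidend}). This last fact is stated in characteristic zero in \cite{Foissy2}.

The main problem is to relate $R(X)$ to the formal series $w(X)$ of $W(H)$, which now plays the role of
the decorations. Suppose that the characteristic is zero. Then $\g$ is a free Lie algebra (see
\cite{Foissy2}, and \cite{YuZhou} for a more general result), and the series $s(X)$ of its generators is
given by
\begin{equation}
\label{Es}
\sum_{n\geq 1}g_nX^n=1-\frac{1}{R(X)},\hspace{1cm} s(X)=1-\prod_{n\geq 1}(1-X^n)^{g_n}.
\end{equation}
The characterization of the formal series in \cite{Foissy2}, like the non-graded classification given
there, identifies $W(H)$ with $\g/[\g,\g]$, that is to say $w$ with $s$. This identification is false:
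we exhibit a decomposable primitive element of degree $4$ which is not in $[\g,\g]$, and no free and
cofree Hopf algebra has $s(X)=4X$ (proposition \ref{propcontre}). Our main result (theorem
\ref{theoseries}) is the correct relation:
$$w=-\KL\left[\frac{1}{R}-1\right].$$
The brackets denote plethysm, and $\KL$ is the sum of the values at $1$ of the equivariant
Kazhdan-Lusztig polynomials of the braid matroids (\cite{EPW,GPY}; see also \cite{FerroniLarson}).
A series $R$ comes from a free and cofree Hopf algebra if, and only if, this series $w$ has nonnegative
coefficients. Keeping only the constant terms of the Kazhdan-Lusztig polynomials would give $s$.

For the proof, we construct a universal free and cofree Lie bialgebra, which carries an additional
grading, the weight (section \ref{sectlie}). The key point is that its decomposable primitive elements
have positive weight. We obtain this by coupling it with the intersection cohomology of the braid
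matroids \cite{BHMPW} in an acyclic complex (theorem \ref{theopoids}). The same complex gives a hard
Lefschetz theorem for the composition of the cobracket and the bracket (theorem \ref{theoHR}). We come back to
Hopf algebras by the Etingof-Kazhdan quantization \cite{EK} in section \ref{sectquant}.

After quantization, the Lefschetz operator is the leading term of $Id-S^2$, where $S$ is the antipode.
The characteristic polynomial of $S$, and bounds for the nilpotency index of $Id-S^2$, are known for all graded
connected Hopf algebras \cite{AguiarLauve,Grinberg}. For free and cofree Hopf algebras we obtain the
whole Jordan form of $S$ (theorem \ref{theoantipode}). Section \ref{sectmalv} gives the first values for
$\malv$. We do not determine the formal series in positive characteristic.

Several ideas come from other subjects. The relations of lemma \ref{lemmeCE} are of the kind which
describes $D$-modules on a hyperplane arrangement \cite{KhV}, and graded bialgebras are related to
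perverse sheaves in \cite{KS}. From this point of view, free and cofree objects are analogues of tilting
modules, whose link with Kazhdan-Lusztig polynomials is classical \cite{Soergel}. The passage from the
Hodge-Riemann relations in one rank to the hard Lefschetz theorem in the next one is also classical,
see for example \cite{EW}. No result of these four papers is used. The two deep theorems which we use
are stated as theorems \ref{theoIH} and \ref{theoEK}.\\

{\bf Notation.} The base field $K$ is arbitrary in section \ref{sectclass}, and has characteristic zero
in sections \ref{sectquant} and \ref{sectmalv}. Gradings never introduce signs. A graded space is
{\it locally finite} if its homogeneous parts are finite-dimensional. The numbers of statements in
\cite{BHMPW,EK,Foissy1,Foissy2} are those of the arXiv versions.

\section{Free and cofree Hopf algebras}

\label{sectclass}

\subsection{Classification}

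In this text, a {\it free and cofree} Hopf algebra is a graded Hopf algebra $H=\bigoplus_{n\geq 0}H_n$
with $H_0=K$, which is isomorphic to a tensor algebra as a graded algebra, and to a tensor coalgebra
$T^c(V)$ (with deconcatenation) as a graded coalgebra. Any graded complement of $H_+^2$ in $H_+$ then
freely generates $H$.

For any graded connected Hopf algebra $H$, we put $\tdelta(x)=\Delta(x)-x\otimes 1-1\otimes x$ for
$x\in H_+$, and
$$Z_n(H)=\{t\in (H_+\otimes H_+)_n\:/\:(\tdelta\otimes Id)(t)=(Id\otimes \tdelta)(t)\}.$$
A homogeneous projection of $H$ onto $\g$ induces a morphism of coalgebras $\varphi:H\longrightarrow T^c(\g)$.
It is injective, because it is injective on primitive elements.

\begin{lemme}
\label{lemmecolibre}
$H$ is cofree if, and only if, $\tdelta(H_n)=Z_n(H)$ for all $n\geq 1$.
\end{lemme}

{\bf Proof.} The equality holds in a tensor coalgebra, whose cobar complex has no cohomology in degree
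$2$. Conversely, suppose that it holds in $H$ and that $\varphi$ is bijective in degrees $<n$. Then
$\varphi$ identifies the spaces $Z_n$ of $H$ and of $T^c(\g)$. Both $H_n$ and $T^c(\g)_n$ are extensions of
$Z_n$ by $\g_n$, so $\varphi$ is bijective in degree $n$. $\Box$

\begin{theo}
\label{theoclass}
Let $K$ be any field.
\begin{enumerate}
\item For every graded space $W=\bigoplus_{n\geq 1}W_n$, there is a free and cofree Hopf algebra $H$ with
$W(H)\simeq W$. It is unique up to an isomorphism of graded Hopf algebras, and it is locally finite if, and
only if, $W$ is.
\item Two locally finite, free and cofree Hopf algebras with the same formal series are isomorphic as
graded Hopf algebras.
\item Two free and cofree Hopf algebras $H$ and $H'$ are isomorphic as non-graded Hopf algebras if, and
only if, $\dim W(H)=\dim W(H')$.
\end{enumerate}
\end{theo}

{\bf Proof.} 1. Let $H$ be free and cofree, and let $H^{(n)}$ be the Hopf subalgebra generated by
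$H_1,\ldots,H_n$. We fix $n\geq 1$ and put $A=H^{(n-1)}$. Then $A_n=(H_+^2)_n$ and $Z_n(A)=Z_n(H)$.
Let $E_n$ be any complement of $\tdelta(A_n)$ in $Z_n(A)$. By lemma \ref{lemmecolibre}, there is a subspace
$\hat{E}_n$ of $H_n$ which $\tdelta$ sends bijectively to $E_n$. Let $W_n$ be a complement of
$\g\cap A_n$ in $\g_n$. Then
\begin{equation}
\label{Edec}
H_n=A_n\oplus \hat{E}_n\oplus W_n.
\end{equation}
So $H^{(n)}$ has the following description:
\begin{quote}
$(*)$ it is obtained from $A$ by freely adjoining $E_n\oplus W_n$ in degree $n$, where $\tdelta$ is zero on
$W_n$ and is the inclusion into $A_+\otimes A_+$ on $E_n$.
\end{quote}
As $E_n$ is arbitrary, we can transport it by any graded isomorphism from $A$ to $H'^{(n-1)}$, for a second free and
cofree Hopf algebra $H'$. Such an isomorphism therefore extends to $H^{(n)}\simeq H'^{(n)}$ as soon as
$W(H)_n\simeq W(H')_n$. This proves uniqueness.

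Conversely, let $W$ be given. Starting from $K$, we define $H^{(n)}$ inductively by $(*)$. The coproduct is
coassociative on the new generators because $E_n\subseteq Z_n(A)$. The union $H$ of the $H^{(n)}$ is free, and it is
cofree by lemma \ref{lemmecolibre}. Since $E_n\cap\tdelta(A_n)=(0)$, we have $\g_n=(\g\cap A_n)\oplus W_n$,
so $W(H)\simeq W$. The assertion on local finiteness follows from (\ref{Edec}).

2. By (\ref{Edec}), $\dim H_n-\dim W_n$ depends only on $H^{(n-1)}$, so the same induction applies.

3. The definition of $W(H)$ does not involve the grading, so the condition is necessary. For the converse
we refine the grading, as in \cite{Foissy2}. Let $I$ be a set, and apply the construction above to the
space with basis $I$, placed in degree $1$. This space is graded by the monoid $\mathbb{N}^{(I)}$, and at each
step we can choose $E_n$ to be $\mathbb{N}^{(I)}$-graded. We obtain an $\mathbb{N}^{(I)}$-graded Hopf algebra
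$U_I$, with multihomogeneous free generators. Any map $I\longrightarrow \mathbb{N}^*$ defines a new connected
grading of $U_I$. For this grading $U_I$ is still free, and it is cofree by lemma \ref{lemmecolibre}; the
space $W(U_I)$ has basis $I$, with the prescribed degrees. By point 1, every $H$ with
$\dim W(H)=card(I)$ is isomorphic to $U_I$. $\Box$

\subsection{Application to bidendriform bialgebras}

\begin{cor}
\label{corbidend}
Let $K$ be any field.
\begin{enumerate}
\item A locally finite, graded, connected Hopf algebra comes from a graded bidendriform bialgebra if, and only
if, it is free and cofree and $(R-1)/R^2$ has nonnegative coefficients.
\item Two connected bidendriform bialgebras of the same dimension define isomorphic Hopf algebras. In
particular, $\malv$ is isomorphic, as a non-graded Hopf algebra, to the Hopf algebra $\h$ of undecorated
planar rooted trees.
\end{enumerate}
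\end{cor}

{\bf Proof.} By corollary 36 of \cite{Foissy1}, the Hopf algebras attached to connected bidendriform
bialgebras are the $\h^\D$. They are free by definition, and cofree by lemmas 15 and 16 of \cite{Foissy1}.
In the locally finite case, the series of $\D$ is $(R-1)/R^2$ and it determines $R$ (proposition 8 and
corollary 37 of \cite{Foissy1}). So point 1 follows from theorem \ref{theoclass}-2.

For point 2, it is enough to show that $\dim W(\h^\D)=\dim \h^\D$ if $\D\neq\emptyset$. The trees with one vertex
are linearly independent in $W(\h^\D)$. Fix $d\in\D$, and let $\lambda_n$ be the ladder with $n$ vertices, all
decorated by $d$. The series $\lambda(t)=\sum_{n\geq 0}\lambda_nt^n$ is group-like, so the coefficients of
$t\lambda(t)^{-1}\lambda'(t)$ are primitive. The coefficient of $t^n$ is $n\lambda_n$ modulo decomposable
elements, so it is nonzero in $W(\h^\D)$ for infinitely many $n$. Hence
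$\dim W(\h^\D)\geq \max(card(\D),\aleph_0)=\dim \h^\D$. Finally, $\malv$ is bidendriform by theorem 38
of \cite{Foissy1}. $\Box$

\subsection{A decomposable primitive element}

\begin{prop}
\label{propcontre}
Suppose that $K$ has characteristic zero. Let $H$ be free and cofree, with $\dim H_1=4$. Then $\g_4$ is not
contained in the subalgebra generated by $H_1$. Consequently:
\begin{enumerate}
\item If $W(H)$ is concentrated in degree $1$, then $\g\cap H_+^2\neq[\g,\g]$.
\item The series $R=1+4X+22X^2+132X^3+800X^4+\ldots$ defined by (\ref{Es}) and $s(X)=4X$ is not the formal
series of a free and cofree Hopf algebra.
\end{enumerate}
\end{prop}

{\bf Proof.} Let $(x_1,\ldots,x_4)$ be a basis of $H_1$. As $H$ is cofree, there are elements
$z_{ij}=-z_{ji}$ of $H_2$ with $\tdelta(z_{ij})=x_i\otimes x_j-x_j\otimes x_i$. The tensors in $\tdelta(H_1^2)$
are symmetric, so the $z_{ij}$, $i<j$, are linearly independent modulo $H_+^2$. Together with the $x_i$, they are
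part of a system of free generators of $H$. We put
$$p=\sum_{\sigma\in\sym_4}sgn(\sigma)\left[[x_{\sigma(1)},x_{\sigma(2)}],z_{\sigma(3)\sigma(4)}\right].$$
If $a$ is primitive, then $\tdelta([a,z])=[a\otimes 1+1\otimes a,\tdelta(z)]$. So each term of $\tdelta(p)$ has a
tensor factor $[[x_i,x_j],x_k]$, antisymmetrized in $i,j,k$. By the Jacobi identity, $\tdelta(p)=0$. The
coefficient of $x_1x_2z_{34}$ in $p$ is $4$, so $p$ is not a polynomial in the $x_i$.

In case 1, $\g\cap H_+^2=\g_{\geq 2}$. If this were $[\g,\g]$, then $H_1$ would generate $\g$. In case 2, we
would have $\dim \g_4=60$, which is the dimension in degree $4$ of the free Lie algebra generated by $H_1$.
Both conclusions contradict the existence of $p$. $\Box$

\section{A universal Lie bialgebra}

\label{sectlie}

\subsection{Lie bialgebras in species}

(See \cite{AguiarMahajan}). A {\it species} ${\bf u}$ is here a functor $I\mapsto{\bf u}[I]$ from finite sets, with bijections,
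to finite-dimensional $\Z$-graded $\Q$-vector spaces. This grading is called the {\it weight}. We write
${\bf u}[n]$ for ${\bf u}[\{1,\ldots,n\}]$. Species form a symmetric tensor category, with
$$({\bf u}\otimes{\bf u}')[I]=\bigoplus_{I=A\sqcup B}{\bf u}[A]\otimes{\bf u}'[B].$$

Let $\bl$ be a Lie bialgebra in species, with $\bl[\emptyset]=(0)$, whose bracket and cobracket both raise the
weight by $1$. We put $x\wedge y=x\otimes y-y\otimes x$. The cobracket is then a map
$\delta:\bl\longrightarrow\Lambda^2\bl$, and it satisfies the cocycle condition
$\delta([x,y])=ad_x\delta(y)-ad_y\delta(x)$. On $\Lambda\bl$ we have the two Chevalley-Eilenberg
differentials:
\begin{eqnarray*}
\partial(x_1\wedge\ldots\wedge x_k)&=&\sum_{i<j}(-1)^{i+j-1}[x_i,x_j]\wedge x_1\wedge\ldots\widehat{x_i}\ldots
\widehat{x_j}\ldots\wedge x_k,\\
d(x_1\wedge\ldots\wedge x_k)&=&\sum_i(-1)^{i-1}x_1\wedge\ldots\wedge\delta(x_i)\wedge\ldots\wedge x_k.
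\end{eqnarray*}
They satisfy $\partial^2=d^2=0$. We denote by $D$ the derivation of $\Lambda\bl$ which extends
$\partial\circ\delta:\bl\longrightarrow\bl$. It raises the weight by $2$.

Let $\Pi_n$ be the lattice of partitions of $\{1,\ldots,n\}$, where $\pi\leq\sigma$ if $\pi$ is finer than
$\sigma$. Its greatest element is denoted by $\hat{1}$. A partition with $k$ blocks has rank $n-k$, and we
write $\pi\lessdot\sigma$ if $\sigma$ is obtained by merging two blocks of $\pi$. We have
$$(\Lambda^k\bl)[n]=\bigoplus_{\rk\pi=n-k}\Lambda_\pi,\hspace{1cm}\Lambda_\pi\simeq\bigotimes_{B\in\pi}\bl[B].$$
The maps $\partial$ and $d$ are sums of components $\partial_{\sigma\pi}:\Lambda_\pi\longrightarrow\Lambda_\sigma$
and $d_{\pi\sigma}:\Lambda_\sigma\longrightarrow\Lambda_\pi$, for $\pi\lessdot\sigma$.

\begin{lemme}
\label{lemmeCE}
\begin{enumerate}
\item $\partial d+d\partial=D$. In particular, $\partial d+d\partial$ preserves each $\Lambda_\pi$, and $D$ commutes
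with $\partial$ and $d$.
\item If $\pi\lessdot\sigma$, then $d_{\pi\sigma}\partial_{\sigma\pi}=0$.
\end{enumerate}
\end{lemme}

{\bf Proof.} 1. This is obvious on $\bl$. For $x\in\bl$ we have
$\partial(x\wedge\omega)=ad_x\omega-x\wedge\partial\omega$, so
$$\partial d(x\wedge y)=\partial\big(y\wedge\delta(x)-x\wedge\delta(y)\big)
=D(x\wedge y)-ad_x\delta(y)+ad_y\delta(x)=D(x\wedge y)-d\partial(x\wedge y).$$
On $x_1\wedge\ldots\wedge x_k$, the terms of $\partial d+d\partial$ in which the bracket and the cobracket involve
three different factors cancel in pairs. The other terms involve one or two factors, and are given by the
preceding computation.

2. Let $A,B$ be the two blocks which are merged, and let $x\in\bl[A]$, $y\in\bl[B]$. In
$ad_x\delta(y)-ad_y\delta(x)$, every term splits $A$ or $B$ into two nonempty parts. So $\delta([x,y])$ has no
component on the partition $\{A,B\}$. $\Box$

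\subsection{Construction}

A {\it form} on $\bl[n]$ is a symmetric, $\sym_n$-invariant bilinear form, which pairs the weight $a$ only with the
weight $-a$. Forms on the $\bl[m]$ induce forms on the $(\Lambda^k\bl)[n]$: the $\Lambda_\pi$ are pairwise
orthogonal, and each of them is given the product form. If $\delta$ is adjoint to
$\partial:\Lambda^2\bl\longrightarrow\bl$, then $d$ is adjoint to $\partial$ on the whole of $\Lambda\bl$, and $D$ is
self-adjoint.

\begin{prop}
\label{propl}
There is a Lie bialgebra $\bl$ as above, with non-degenerate forms on the $\bl[n]$, such that:
\begin{enumerate}
\item $\bl[1]=\Q$, in weight $0$, with a positive form. The weights of $\bl[n]$ belong to
$\{1-n,3-n,\ldots,n-1\}$.
\item $d$ and $\partial$ are adjoint.
\item $\bl$ is freely generated, as a Lie algebra, by a subspecies $\bv$.
\item The subspecies $\bp=Ker(\delta)$ satisfies $\bp[n]\subseteq[\bl,\bl]$ for all $n\geq 2$.
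\end{enumerate}
\end{prop}

{\bf Proof.} We start from the free Lie algebra on $\bv[1]=\Q$, with $\delta=0$. Let $n\geq 2$. Suppose that we
have a cobracket on the free Lie algebra $\bl'$ generated by $\bv[1],\ldots,\bv[n-1]$, and forms on the $\bl'[m]$,
$m<n$, with the required properties. We put $L=\bl'[n]$.

For $k\geq 2$, the space $\Lambda^k=(\Lambda^k\bl')[n]$ involves only the $\bl'[m]$ with $m<n$, so it already has a
non-degenerate form. The map $\partial:\Lambda^2\longrightarrow L$ is surjective. For $u,u'\in\Lambda^2$, lemma
\ref{lemmeCE} gives
$$\la d\partial u,u'\ra=\la Du,u'\ra-\la du,du'\ra,$$
which is symmetric in $u$ and $u'$. This number vanishes if $\partial u=0$, so by symmetry it also vanishes if
$\partial u'=0$. Hence there is a form on $L$ such that
\begin{equation}
\label{Eadj}
\la x,\partial u'\ra=\la\delta(x),u'\ra\hspace{1cm}(x\in L,\: u'\in\Lambda^2).
\end{equation}
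Its radical is $P=L\cap Ker(\delta)$. Let $L'$ be a graded, $\sym_n$-stable complement of $P$ in $L$. We put
$\bv[n]=P^*$, with the opposite weights, and
$$\bl[n]=L\oplus\bv[n]=L'\oplus(P\oplus P^*).$$
We extend the form by declaring that $P^*$ is orthogonal to $L'$ and to itself, and is in duality with $P$. The
extended form is non-degenerate. We now use (\ref{Eadj}) to define $\delta$ on the whole of $\bl[n]$. Then
$d\circ\delta=0$ on $\bl[n]$, as this map is adjoint to $\partial^2$. The kernel of $\delta$ in $\bl[n]$ is
$L^\perp=P\subseteq L$. The weights of $\Lambda^2$ belong to $\{2-n,4-n,\ldots,n-2\}$, which gives the assertion on
the weights of $\bl[n]$.

Finally, the values of $\delta$ on the generators define a unique cocycle on the free Lie algebra generated by
$\bv[1],\ldots,\bv[n]$, and this cocycle extends the cobracket of $\bl'$. The cocycle condition means that $d$ is a
derivation of the Schouten bracket. Then $d^2$ is also a derivation of this bracket. It vanishes on the
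generators, so it is zero, and we have a Lie bialgebra. The union of these Lie bialgebras is $\bl$. $\Box$\\

{\bf Remarks.} From now on, $\bl$ is this Lie bialgebra.
\begin{enumerate}
\item We have $\bp=[\bl,\bl]^\perp$. So $\bp[n]$ is dual to $\bv[n]$, and $\bp[n]$ is totally isotropic if $n\geq 2$.
\item As $\bl$ is free, the homology of $((\Lambda\bl)[n],\partial)$, $n\geq 1$, is concentrated in $\Lambda^1$. By
adjunction, the following sequence is exact:
\begin{equation}
\label{Eexact}
0\longrightarrow\bp[n]\longrightarrow\bl[n]\stackrel{d}{\longrightarrow}(\Lambda^2\bl)[n]
\stackrel{d}{\longrightarrow}(\Lambda^3\bl)[n]\stackrel{d}{\longrightarrow}\ldots
\end{equation}
\end{enumerate}

\section{Weights and intersection cohomology}

\subsection{Recalls}

Let $V=\bigoplus V^a$ be a finite-dimensional graded space over $\Q$ or $\mathbb{R}$, with weights in
$\{-r,2-r,\ldots,r\}$. Suppose that $V$ has a non-degenerate symmetric form pairing $V^a$ with $V^{-a}$, and a
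self-adjoint operator $D$ of weight $2$. For $k\geq 0$, an element $x\in V^{-k}$ is {\it lowest} if $D^{k+1}x=0$.
We denote by $\sig(V)\in\Z$ the signature of the form, and we put $\chi(V)=\sum_j(-1)^j\dim V^{2j-r}$.

\begin{defi}
\textnormal{We consider the following conditions.
\begin{description}
\item[$(HL)$] For all $k\geq 0$, $D^k:V^{-k}\longrightarrow V^k$ is bijective.
\item[$(HR_k)$] The form $(x,x')=(-1)^{(r-k)/2}\la D^kx,x'\ra$ is positive definite on the space of lowest
elements of $V^{-k}$.
\end{description}
We say that $V$ is {\it polarized of level} $r$ if $(HR_k)$ holds for all $k\geq 0$.}
\end{defi}

\begin{lemme}
\label{lemmepol}
\begin{enumerate}
\item A polarized space satisfies $(HL)$.
\item If $V$ and $V'$ are polarized of levels $r$ and $r'$, then $V\otimes V'$, with the operator
$D\otimes Id+Id\otimes D$, is polarized of level $r+r'$.
\item Suppose that $V$ satisfies $(HL)$, and $(HR_k)$ for all $k\geq 1$. Then $V$ is polarized if, and only if,
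$\sig(V)=\chi(V)$.
\end{enumerate}
\end{lemme}

{\bf Proof.} These facts are classical. If $x\in V^{-k}$ and $D^kx=0$, then $x$ is lowest and $(x,x)=0$, which
gives point 1. Under $(HL)$, the space $V$ is an orthogonal sum of strings $Vect(x,Dx,\ldots,D^kx)$, with $x$ lowest
of weight $-k$. So point 2 reduces to the case of two strings, where it is the Hodge-Riemann relations for a
product of two projective spaces. For point 3, a string with $k$ odd contributes $0$ to $\sig$ and to $\chi$. A string
with $k$ even contributes $(-1)^{(r-k)/2}$ to $\chi$, and the sign of $\la D^kx,x\ra$ to $\sig$. $\Box$\\

Let $M$ be a loopless matroid of rank $r$. Its graded M\"obius algebra has a basis $(y_F)$ indexed by the flats of
$M$, with $y_F$ of degree $\rk F$. The product $y_Fy_G$ is $y_{F\vee G}$ if $\rk(F\vee G)=\rk F+\rk G$, and is $0$
otherwise. We denote by $\mm$ the augmentation ideal of this algebra, and by $M_F$ the contraction of $M$ at $F$.

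\begin{theo}[Braden, Huh, Matherne, Proudfoot, Wang]
\label{theoIH}
There is a finite-dimensional graded module $IH(M)$ over the graded M\"obius algebra of $M$ over $\Q$, with a symmetric
form for which the $y_F$ are self-adjoint, such that:
\begin{enumerate}
\item If the degree $j$ is given the weight $2j-r$, then $IH(M)$ is polarized of level $r$ for the operator
$\sum_{\rk F=1}y_F$. If $r=0$, then $IH(M)=\Q$.
\item If $r>0$, then $IH(M)/\mm IH(M)$ vanishes in degrees $\geq r/2$.
\item $\dim IH(M)=\sum_F\dim\big(IH(M_F)/\mm IH(M_F)\big)$.
\item For every flat $F$, there is an isomorphism $y_FIH(M)\longrightarrow IH(M_F)$ which lowers the degree by
$\rk F$. It sends $y_GIH(M)$ onto $y_{G\setminus F}IH(M_F)$ for all $G\geq F$, and it sends the form
$(y_Fa,y_Fa')\mapsto\la y_Fa,a'\ra$ to the form of $IH(M_F)$.
\end{enumerate}
\end{theo}

Points 1 to 3 come from theorem 1.6 and propositions 1.7 and 1.8 of \cite{BHMPW}. The isomorphism in point 4 is
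$y_Fa\mapsto\varphi_F(a)$, where $\varphi_F$ is the pullback between augmented Chow rings; see sections 2 and 6 of
\cite{BHMPW}.

\subsection{An acyclic complex}

We fix $n\geq 2$ and put $r=n-1$. Let $M$ be the braid matroid of rank $r$, that is to say the matroid of the complete
graph on $n$ vertices. Its lattice of flats is $\Pi_n$. We put $N=IH(M)$ and $N_\pi=y_\pi N$, with the non-degenerate
form $\la y_\pi a,y_\pi a'\ra_\pi=\la y_\pi a,a'\ra$. An element of $N_\pi$ which has degree $j$ in $N$ is given the
weight $c=2j-r-\rk\pi$. By theorem \ref{theoIH}, $N_\pi$ is polarized of level $r-\rk\pi$.

Let $\pi\lessdot\sigma$. We denote by $\iota_{\pi\sigma}:N_\sigma\longrightarrow N_\pi$ the inclusion, and by
$\mu_{\sigma\pi}:N_\pi\longrightarrow N_\sigma$ the map $y_\pi a\mapsto y_\sigma a$. The latter is the multiplication by
$y_\alpha$, for any atom $\alpha$ such that $\pi\vee\alpha=\sigma$. These two maps raise $c$ by $1$. They are adjoint,
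since
$$\la y_\sigma a,y_\sigma a'\ra_\sigma=\la y_\sigma a,a'\ra=\la y_\pi a,y_\alpha a'\ra=\la y_\pi a,y_\sigma a'\ra_\pi.$$
We put
$$C=\bigoplus_{\pi\in\Pi_n}N_\pi\otimes\Lambda_\pi,\hspace{1cm}
\nabla=\sum_{\pi\lessdot\sigma}\left(\mu_{\sigma\pi}\otimes\partial_{\sigma\pi}+\iota_{\pi\sigma}\otimes d_{\pi\sigma}\right).$$
The space $C$ is bigraded by the pair $(c,a)$ of the weights of the two factors, and $\nabla$ has bidegree $(1,1)$. The
orthogonal sum of the product forms is non-degenerate, pairs $C^{c,a}$ with $C^{-c,-a}$, and makes $\nabla$
self-adjoint.

\begin{lemme}
$\nabla^2=0$.
\end{lemme}

{\bf Proof.} We consider the component of $\nabla^2$ from the summand $\pi$ to the summand $\tau$.

If $\rk\tau=\rk\pi\pm 2$, the map $N_\pi\longrightarrow N_\tau$ does not depend on the intermediate partition. The
component is zero because $\partial^2=d^2=0$.

If $\tau=\pi$, the paths through an element $\sigma\gtrdot\pi$ give zero by lemma \ref{lemmeCE}-2. A path through an
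element $\rho\lessdot\pi$ acts on $N_\pi$ by $y_\alpha$, for an atom $\alpha\leq\pi$, and $y_\alpha y_\pi=0$.

Suppose finally that $\tau\neq\pi$ and $\rk\tau=\rk\pi$. There are at most two paths, one through $\pi\vee\tau$ and one
through $\pi\wedge\tau$. If both exist, choose an atom $\alpha$ such that $\tau=(\pi\wedge\tau)\vee\alpha$. Then
$\pi\vee\tau=\pi\vee\alpha$, and both paths act on $N_\pi$ by $y_\alpha$. So in all cases the component is the tensor
product of a map $N_\pi\longrightarrow N_\tau$ with the component $\Lambda_\pi\longrightarrow\Lambda_\tau$ of
$\partial d+d\partial$. The latter is zero by lemma \ref{lemmeCE}-1. $\Box$

\begin{theo}
\label{theopoids}
For all $n\geq 2$, the complex $(C,\nabla)$ is acyclic, the weights of $\bp[n]$ are $\geq 1$, and the weights of $\bv[n]$
are $\leq -1$.
\end{theo}

{\bf Proof.} By induction on $n$, we can suppose that the weights of $\bp[m]$ are $\geq 0$ for $1\leq m<n$.

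{\it First step: a filtration.} For each $\sigma\in\Pi_n$, let $T_\sigma$ be a graded complement of
$\sum_{\tau>\sigma}N_\tau$ in $N_\sigma$. By decreasing induction, $N_\pi=\sum_{\sigma\geq\pi}T_\sigma$. By theorem
\ref{theoIH}-4, $T_\sigma\simeq IH(M_\sigma)/\mm IH(M_\sigma)$. So the sum of all the $T_\sigma$ is direct, by theorem
\ref{theoIH}-3. We put
$$F^p=\bigoplus_{\pi\leq\sigma,\:\rk\sigma\geq p}T_\sigma\otimes\Lambda_\pi\subseteq C.$$
The maps $\iota$ preserve each $T_\sigma$, and the maps $\mu$ send $T_\sigma$ into $\sum_{\tau>\sigma}T_\tau$. So the
$F^p$ are subcomplexes, and the associated graded complex is
$$\bigoplus_\sigma T_\sigma\otimes\Big(\bigoplus_{\pi\leq\sigma}\Lambda_\pi,\:d\Big).$$
The complex in parentheses is the tensor product of the complexes $((\Lambda\bl)[B],d)$, for $B\in\sigma$. By
(\ref{Eexact}), its cohomology is $\bp_\sigma=\bigotimes_{B\in\sigma}\bp[B]\subseteq\Lambda_\sigma$.

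If $\sigma\neq\hat{1}$, the subspace $T_\sigma\otimes\bp_\sigma$ of $N_\sigma\otimes\Lambda_\sigma$ lies in bidegrees
$(c,a)$ with $c<0$, by theorem \ref{theoIH}-2, and with $a\geq 0$, by the induction hypothesis. If $\sigma=\hat{1}$, it is
$\bp[n]$, with $c=0$. Putting $F=F^r$, we obtain:
\begin{enumerate}
\item[(i)] $H^{0,a}(F)=\bp[n]^a$, and $H^{c,a}(F)=(0)$ if $c\neq 0$.
\item[(ii)] $H^{c,a}(C/F)=(0)$, unless $c<0$ and $a\geq 0$.
\end{enumerate}

{\it Second step: acyclicity.} By (ii), $H^{c,a}(F)\longrightarrow H^{c,a}(C)$ is surjective for $c\geq 0$. So by (i),
the cohomology of $C$ vanishes for $c>0$, and for $c=0$ it is represented by elements of $N_{\hat{1}}\otimes\bp[n]$.
As $\nabla$ is self-adjoint, the cohomology of $C$ inherits a non-degenerate form, which pairs $c$ with $-c$. Hence it also
vanishes for $c<0$. For $c=0$ this form is non-degenerate, and it is zero because $\bp[n]$ is totally isotropic. So $C$
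is acyclic.

{\it Last step.} The long exact sequence now gives $\bp[n]^a\simeq H^{-1,a-1}(C/F)$. By (ii), this is zero unless
$a\geq 1$. The assertion on $\bv[n]$ follows by duality. $\Box$

\subsection{The hard Lefschetz theorem}

\begin{theo}
\label{theoHR}
For all $n\geq 1$, the space $\bl[n]$, with the operator $D$, is polarized of level $n-1$.
\end{theo}

{\bf Proof.} We extend the scalars to $\mathbb{R}$ and proceed by induction on $n$. The case $n=1$ is obvious. Let
$n\geq 2$, $r=n-1$ and $\Lambda^j=(\Lambda^j\bl)[n]$. By the induction hypothesis and lemma \ref{lemmepol}-2,
$\Lambda_\pi$ is polarized of level $\rk\pi$ for all $\pi\neq\hat{1}$. So $\Lambda^2$ and $\Lambda^3$ are polarized of
levels $r-1$ and $r-2$. By theorem \ref{theopoids}, $d$ is injective on $\bl[n]^{-k}$ for all $k\geq 0$.

{\it Proof of $(HL)$.} Let $k\geq 1$ and $x\in\bl[n]^{-k}$, with $D^kx=0$. Then $dx$ has weight $1-k$ and $D^kdx=0$, so
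$dx$ is lowest. Moreover $\la D^{k-1}dx,dx\ra=\la D^kx,x\ra=0$. So $dx=0$, and $x=0$. As $\bl[n]^{-k}$ and $\bl[n]^k$
have the same dimension, $(HL)$ holds.

{\it Proof of $(HR_k)$ for $k\geq 1$.} Let $A$ be the space of lowest elements of $\bl[n]^{-k}$, and let
$\epsilon=(-1)^{(r-k)/2}$. By $(HL)$, the form $\alpha(x,x')=\epsilon\la D^kx,x'\ra$ is non-degenerate on $A$. Let
$x\in A$. As $D^{k+1}dx=0$, the decomposition of $dx$ along the strings of $\Lambda^2$ is
$$dx=y+Dz,$$
with $y$ lowest of weight $1-k$, and $z$ lowest of weight $-1-k$. We put $\theta x=\partial z$. Since
$D^kdx=D^{k+1}z$, we have
$$D^{k+1}\partial z=D^k\partial dx=D^{k+1}x=0,\hspace{1cm}D^{k+1}dz=D^kd^2x=0.$$
So $\theta$ is an endomorphism of $A$, and $dz$ is a lowest element of $\Lambda^3$ of weight $-k$. The following forms are
positive definite on the corresponding spaces of lowest elements of $\Lambda^2$ and $\Lambda^3$:
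$$(y,y')=\epsilon\la D^{k-1}y,y'\ra,\hspace{.6cm}(z,z')=-\epsilon\la D^{k+1}z,z'\ra,\hspace{.6cm}
(t,t')=-\epsilon\la D^kt,t'\ra.$$
Let $x'\in A$, with $dx'=y'+Dz'$. From the adjunction, $D=\partial d+d\partial$ and $D^ky=D^ky'=0$, we obtain:
\begin{eqnarray}
\label{EH1}\alpha(x,x')&=&\epsilon\la D^{k-1}dx,dx'\ra\:=\:(y,y')-(z,z'),\\
\label{EH2}\alpha(\theta x,x')&=&\epsilon\la D^kz,dx'\ra\:=\:-(z,z'),\\
\label{EH3}(z,z)&=&(dz,dz)-\alpha(\theta x,\theta x).
\end{eqnarray}
The form $\beta(x,x')=(y,y')+(z,z')=\alpha(x-2\theta x,x')$ is positive definite on $A$, because $d$ is injective on
$A$. Suppose that $\alpha$ is not positive definite. Diagonalizing $\alpha$ with respect to $\beta$, we find $x\neq 0$
and $\lambda<0$ such that $\alpha(x,-)=\lambda\beta(x,-)$. Then $\alpha(x,x)<0$. As $\alpha$ is non-degenerate,
$x=\lambda(x-2\theta x)$, so $\theta x=\kappa x$ for a real number $\kappa$. By (\ref{EH1})-(\ref{EH3}),
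$$0\leq(y,y)=(1-\kappa)\alpha(x,x),\hspace{1cm}0\leq(dz,dz)=\kappa(\kappa-1)\alpha(x,x).$$
The first inequality gives $\kappa\geq 1$, and the second one then gives $\kappa=1$ and $dz=0$. By (\ref{Eexact}),
$z=dx''$ for an element $x''$ of $\bl[n]^{-k-2}$. Then $x=\partial z=Dx''$, and $D^{k+2}x''=0$. By $(HL)$, $x''=0$,
so $x=0$: contradiction.

{\it Proof of $(HR_0)$.} As $C$ is acyclic and $\nabla$ is self-adjoint, $Im(\nabla)$ is equal to its orthogonal. So
$$0=\sig(C)=\sum_\pi\sig(N_\pi)\sig(\Lambda_\pi).$$
As $\nabla$ raises $c+a$ by $2$, the acyclicity also gives, with $i=\sqrt{-1}$,
$$0=i^r\sum_{c,a}i^{c+a}\dim C^{c,a}=\sum_\pi\chi(N_\pi)\chi(\Lambda_\pi).$$
By lemma \ref{lemmepol}, the terms with $\pi\neq\hat{1}$ are the same in these two sums. As
$\sig(N_{\hat{1}})=\chi(N_{\hat{1}})=1$, we obtain $\sig(\bl[n])=\chi(\bl[n])$, and lemma \ref{lemmepol}-3 ends the
proof. $\Box$

\section{Formal series and antipode}

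\label{sectquant}

The characteristic of $K$ is now zero.

\subsection{Quantization}

We use theorem 1.2-(i) of \cite{EK} (see also section 1.4 there) in the following form.

\begin{theo}[Etingof, Kazhdan]
\label{theoEK}
Let $\mathfrak{a}$ be a Lie bialgebra over $K$. There is a structure of topological Hopf algebra on
$Sym(\mathfrak{a})[[h]]$, with the usual unit and counit, and with product $\sum h^jm_j$, coproduct $\sum h^j\Delta_j$ and
antipode $\sum h^jS_j$, such that:
\begin{enumerate}
\item $(m_0,\Delta_0,S_0)$ is the structure of the enveloping algebra ${\cal U}(\mathfrak{a})$, identified with
$Sym(\mathfrak{a})$ by symmetrization, and $\Delta_1-\Delta_1^{op}=\delta$ on $\mathfrak{a}$.
\item The components of $m_j$, $\Delta_j$ and $S_j$ between tensor products of symmetric powers are linear combinations of
acyclic compositions of permutations, brackets, and exactly $j$ cobrackets.
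\end{enumerate}
\end{theo}

Let $W=\bigoplus_{n\geq 1}W_n$ be a locally finite graded space. For a species ${\bf u}$, we put
$${\bf u}(W)=\bigoplus_m{\bf u}[m]\otimes_{\Q\sym_m}W^{\otimes m}.$$
The functor ${\bf u}\mapsto{\bf u}(W)$ is exact and preserves tensor products. So $\lie=\bl(W)$ is a Lie bialgebra over
$K$, freely generated by $\bv(W)$, and the kernel of its cobracket is $\bp(W)$. It has three gradings: the {\it degree},
which comes from $W$ and is locally finite; the {\it length} $m$; and the weight. We also define the {\it height} on $\lie$
as the weight plus one. All these gradings are extended additively to $Sym(\lie)$ and to its tensor powers. The
bracket preserves the height, and the cobracket raises it by $2$. By theorem \ref{theopoids}:
\begin{equation}
\label{Ehauteur}
\mbox{the heights of $\bv(W)$ are $\leq 1$, and in length $\geq 2$ the heights of $\bp(W)$ are $\geq 2$.}
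\end{equation}

We apply theorem \ref{theoEK} to $\lie$. The maps $m_j$, $\Delta_j$ and $S_j$ preserve the degree and the length, and
raise the height by $2j$. So in each degree only finitely many of them are nonzero, and we can put $h=1$. We obtain a
graded connected Hopf algebra $H_W$, whose underlying space is $Sym(\lie)$.

\begin{prop}
\label{propquant}
$H_W$ is free and cofree, its Lie algebra of primitive elements is $\bp(W)$, and $W(H_W)\simeq W$. Hence every locally
finite, free and cofree Hopf algebra $H$ is isomorphic to $H_W$ for $W=W(H)$.
\end{prop}

{\bf Proof.} We filter $H_W$ by the subspaces $H_W^{\geq t}$ of elements of height $\geq t$. This filtration is finite in
each degree, and the associated graded algebra is ${\cal U}(\lie)=T(\bv(W))$. So $\bv(W)$ freely generates $H_W$, and
$H_W^{\geq t}$ is spanned by the words in homogeneous elements of $\bv(W)$ of total height $\geq t$.

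The space $\bp(W)$ is a Lie subalgebra on which $\delta$ vanishes. So all compositions which contain a cobracket vanish on
its tensor powers, and ${\cal U}(\bp(W))$ is a Hopf subalgebra of $H_W$. Hence $\bp(W)\subseteq\g$. Conversely, let
$x\in\g$ be nonzero and homogeneous for the degree, and let $x_t$ be its nonzero component of smallest height $t$. The
component of height $t$ of $\tdelta(x)=0$ says that $x_t$ is primitive in ${\cal U}(\lie)$, so $x_t\in\lie$. As $\Delta_0$ is
cocommutative, the component of height $t+2$ of $(\Delta-\Delta^{op})(x)=0$ says that $\delta(x_t)=0$. So $x_t\in\bp(W)$.
Subtracting $x_t$ and repeating, we obtain $\g=\bp(W)$.

The $\sym_m$-modules $\bp[m]$ and $\bv[m]$ are dual, so they are isomorphic. Hence $H_W$ and $T^c(\g)$ have the same formal
series, and the embedding $\varphi:H_W\longrightarrow T^c(\g)$ is bijective: $H_W$ is cofree.

The part of length $1$ of $\g$ is $W$, and decomposable elements have length $\geq 2$. By (\ref{Ehauteur}), the part of length
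$\geq 2$ of $\g$ is contained in $H_W^{\geq 2}$, and a word of height $\geq 2$ has at least two letters. So this part is
decomposable, and $W(H_W)\simeq W$. The last assertion comes from theorem \ref{theoclass}. $\Box$\\

{\bf Remark.} In particular $\g$ is a Lie subalgebra of the free Lie algebra $\lie$. By the Shirshov-Witt theorem, we recover
the fact that $\g$ is free.

\subsection{Formal series}

\begin{lemme}
\label{lemmerec}
Let $w(X)\in X\Z[[X]]$. There is a unique family of Laurent polynomials $l_n(q)=\sum_al_{n,a}q^a\in\Z[q,q^{-1}]$,
$n\geq 1$, such that $l_n(q)=l_n(q^{-1})$ and
\begin{equation}
\label{Erec}
\prod_{n,a}\left(1-q^{a+1}X^n\right)^{l_{n,a}}+q\,w(X)\in\Z[q^{-1}][[X]].
\end{equation}
If $w$ is the formal series of $W$, then $l_{n,a}$ is the dimension of $\bl(W)$ in degree $n$ and weight $a$.
\end{lemme}

{\bf Proof.} The coefficient of $X^n$ in the product is the sum of $-q\,l_n(q)$ and of a Laurent polynomial which depends only
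on $l_1,\ldots,l_{n-1}$. So (\ref{Erec}) prescribes the $l_{n,a}$ for $a\geq 0$, and the symmetry gives the others.

Let now $l_{n,a}$ be the dimensions of $\lie=\bl(W)$. They are symmetric in $a$, because the $\sym_m$-modules $\bl[m]^a$ and
$\bl[m]^{-a}$ are dual. Let $V(q,X)$ be the series of $\bv(W)$, where $q$ records the weight. We apply the
Poincar\'e-Birkhoff-Witt theorem to ${\cal U}(\lie)=T(\bv(W))$, graded by the degree and the height:
\begin{equation}
\label{EPBW}
\prod_{n,a}\left(1-q^{a+1}X^n\right)^{l_{n,a}}=1-qV(q,X).
\end{equation}
By theorem \ref{theopoids},
\begin{equation}
\label{EV}
V(q,X)\in w(X)+q^{-1}\Z[q^{-1}][[X]].
\end{equation}
So (\ref{Erec}) holds. $\Box$\\

We denote by $h_m$, $e_m$ and $p_m$ the complete, elementary and power sum symmetric functions. The plethysm $f[u]$ is the
ring morphism in $f$ defined by $p_k[u(q,X)]=u(q^k,X^k)$ and $p_k[p_m]=p_{km}$; the coefficients of $f$ are left unchanged.
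Let $P_m(t)$ be the Frobenius characteristic of the $\sym_m$-equivariant Kazhdan-Lusztig polynomial of the braid matroid of
rank $m-1$ (\cite{GPY,PXY}, and appendix A of \cite{BHMPW}). We put
$$\KL_q=\sum_{m\geq 1}q^{1-m}P_m(q^2),\hspace{1cm}{\cal Z}_q=\KL_q\Big[\sum_{k\geq 1}q^{k-1}h_k\Big].$$
The contraction of a braid matroid at a partition with $m$ blocks has $\Pi_m$ as its lattice of flats. So the part of degree $n$
of ${\cal Z}_q$ is $q^{1-n}Z_n(q^2)$, where $Z_n$ is the equivariant $Z$-polynomial. The $P_m$ are therefore characterized by the
following conditions, which the reader can take as a definition:
\begin{enumerate}
\item $P_m(t)$ is a homogeneous symmetric function of degree $m$, and $P_1=h_1$. If $m\geq 2$, its degree in $t$ is
$<(m-1)/2$.
\item ${\cal Z}_q$ is invariant under $q\mapsto q^{-1}$.
\end{enumerate}
For example, $P_2=h_2$, $P_3=h_3$, $P_4=h_4+th_4$ and $P_5=h_5+th_4h_1$. We put $\KL=\sum_{m\geq 1}P_m(1)$.

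\begin{theo}
\label{theoseries}
Let $K$ be a field of characteristic zero and let $R\in 1+X\Z[[X]]$. We put
$$w=-\KL\left[\frac{1}{R}-1\right].$$
There is a free and cofree Hopf algebra $H$ over $K$ with formal series $R$ if, and only if, all the coefficients of $w$ are
nonnegative. In this case $H$ is unique up to isomorphism, $w$ is the formal series of $W(H)$, and
$$R=\prod_{n\geq 1}(1-X^n)^{-l_n(1)},$$
where the $l_n$ are attached to $w$ by lemma \ref{lemmerec}.
\end{theo}

{\bf Proof.} Let $H$ be locally finite, free and cofree, with series $R$, and let $w'$ be the series of $W=W(H)$. By proposition
\ref{propquant}, we can suppose that $H=H_W$. Let $L=\sum l_n(q)X^n$ be the series of $\bl(W)$. By (\ref{EPBW}),
$$\sum_{k\geq 1}q^{k-1}h_k[-L]=q^{-1}\Big(\prod_{n,a}\left(1-q^{a+1}X^n\right)^{l_{n,a}}-1\Big)=-V.$$
By the associativity of plethysm, $\KL_q[-V]={\cal Z}_q[-L]$. The right-hand side is invariant under $q\mapsto q^{-1}$, as
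${\cal Z}_q$ and $L$ are. On the other hand, $\KL_q-h_1$ contains only negative powers of $q$. So by (\ref{EV}), the left-hand
side belongs to $-w'+q^{-1}\Z[q^{-1}][[X]]$. Hence
$$\KL_q[-V]=-w'.$$
As $\bv(W)$ freely generates $H$, we have $V(1,X)=1-1/R$. Putting $q=1$, we obtain $w=w'$, so the coefficients of $w$ are
nonnegative. The product formula comes from $H_W=Sym(\lie)$.

Conversely, suppose that the coefficients of $w$, which are integers, are nonnegative. Let $W$ be a graded space with series
$w$, and let $R'$ be the series of $H_W$. By the first part, $\KL[1/R'-1]=\KL[1/R-1]$. For $u=\sum_{n\geq 1}u_nX^n$, the
coefficient of $X^n$ in $\KL[u]$ is the sum of $u_n$ and of a function of $u_1,\ldots,u_{n-1}$. So $u\mapsto\KL[u]$ is injective,
and $R'=R$. The uniqueness comes from theorem \ref{theoclass}. $\Box$\\

{\bf Remarks.}
\begin{enumerate}
\item Put $G=1-1/R$. The series (\ref{Es}) is $s=-\sum_{m\geq 1}h_m[-G]$. So the series of $(\g\cap H_+^2)/[\g,\g]$ is
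$$s-w=\sum_{m\geq 4}\big(P_m(1)-h_m\big)[-G]=e_4[G]-e_4[G]\,G+\ldots$$
The term $e_4[G]$ accounts for the element $p$ of proposition \ref{propcontre}.
\item The theorem is false in characteristic $p>0$. Indeed, $R=1/(1-X)$ gives $w=X$, and the only free Hopf algebra with this
series is $K[x]$, which is not cofree because $x^p$ is primitive. The construction of theorem \ref{theoclass} still computes $R$ from
$w$ degree by degree, but we have no closed formula in this case.
\end{enumerate}

\subsection{Jordan form of the antipode}

\begin{theo}
\label{theoantipode}
Let $H$ be a locally finite, free and cofree Hopf algebra over a field of characteristic zero, and let the $l_{n,a}$ be
attached to the series of $W(H)$ by lemma \ref{lemmerec}. With a variable $\zeta$ such that $\zeta^2=1$, we put
$$\prod_{n,a}\left(1-\zeta q^aX^n\right)^{-l_{n,a}}=\sum_{n,a}\left(c^+_{n,a}+\zeta c^-_{n,a}\right)q^aX^n.$$
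The eigenvalues of the antipode on $H_n$ belong to $\{1,-1\}$. For all $k\geq 0$, the number of its Jordan blocks of size
$k+1$ and eigenvalue $\pm 1$ is $c^\pm_{n,k}-c^\pm_{n,k+2}$.
\end{theo}

{\bf Proof.} We can suppose that $H=H_W=Sym(\lie)$. As $D$ commutes with $\partial$, it is a derivation of the Lie algebra
$\lie$. We extend it to a derivation of $Sym(\lie)$ and to a derivation of ${\cal U}(\lie)$; the symmetrization identifies these
two extensions. By theorem \ref{theoHR}, each $\bl[m]$ satisfies $(HL)$. This means that $D$ and the weight are part of an action of
$\mathfrak{sl}_2$, so this property passes to tensor products, and to direct summands which are graded and stable under $D$.
Hence each $Sym^j(\lie)_n$ satisfies $(HL)$.

We first compute $S^2$ modulo $h^2$, before putting $h=1$. Let $x\in\lie$. As $S^{-1}$ is the antipode for $\Delta^{op}$,
$$S(x)\equiv -x-h\,m_0(S_0\otimes Id)\Delta_1(x),\hspace{1cm}S^{-1}(x)\equiv -x-h\,m_0(S_0\otimes Id)\Delta_1^{op}(x).$$
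So $(S-S^{-1})(x)\equiv h\,m_0\delta(x)=hDx$, and $S^2(x)\equiv x-hDx$. As $S^2$ is an algebra automorphism, equal to $Id$ modulo
$h$, its coefficient of $h$ is a derivation of ${\cal U}(\lie)$. Hence $S^2\equiv Id-hD$ modulo $h^2$.

We now put $h=1$, and we filter $H$ by the subspaces of elements of {\it weight} $\geq a$. A composition of $i$ brackets and $j$
cobrackets raises the weight by $i+j$. A composition with $j\geq 1$ and $i=0$ induces the zero map to a symmetric power, because
the two outputs of its last cobracket are symmetrized. So for $j\geq 1$, $S_j$ raises the weight by at least $j+1$. It follows that
$S$ is filtered and induces $S_0$ on $gr(H)$, and that $S^2-Id+D$ raises the weight by at least $3$.

The map $S_0$ is $(-1)^j$ on $Sym^j(\lie)$. So $H_n$ is the sum of the generalized eigenspaces $H_n^+$ and $H_n^-$ of $S$ for $1$ and
$-1$. The two projections are polynomials in $S$, so $gr(H_n^+)$ and $gr(H_n^-)$ are the even and odd parts of $Sym(\lie)_n$.
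Their dimensions in weight $a$ are $c^+_{n,a}$ and $c^-_{n,a}$.

On $H_n^\pm$, the nilpotent operator $E=Id-S^2$ raises the filtration by $2$ and induces $D$. So $E^k$ induces a bijection from
$gr^{-k}$ to $gr^k$ for all $k\geq 0$. These two properties characterize the monodromy filtration of $E$, in which a Jordan block
of size $k+1$ contributes one dimension in each of the weights $-k,2-k,\ldots,k$ (section 1.6 of \cite{Deligne}). So $E$ has
$c^\pm_{n,k}-c^\pm_{n,k+2}$ blocks of size $k+1$. Finally, $E=(Id\mp S)(Id\pm S)$ and the second factor is invertible on
$H_n^\pm$, so the blocks of $E$ and of $S$ on $H_n^\pm$ have the same sizes. $\Box$

\section{The case of $\malv$}

\label{sectmalv}

The Hopf algebra $\malv$ is free and cofree, with $R=\sum n!X^n$. Theorem \ref{theoseries} gives the dimensions $w_n$ of its
spaces of indecomposable primitive elements. We compare them with the numbers $s_n$ of generators of the free Lie algebra
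$Prim(\malv)$:
$$\begin{array}{|c|c|c|c|c|c|c|c|c|c|}
\hline
n&1&2&3&4&5&6&7&8&9\\
\hline
s_n&1&1&2&10&55&377&2\:892&25\:007&239\:286\\
\hline
w_n&1&1&2&10&55&377&2\:892&25\:007&239\:282\\
\hline
\end{array}$$
The two sequences first differ in degree $9$. So a homogeneous system of free generators of the Lie algebra $Prim(\malv)$ cannot be
completed into a system of free generators of the algebra $\malv$.

With $[k]=q^{k-1}+q^{k-3}+\ldots+q^{1-k}$, the first polynomials of lemma \ref{lemmerec} are:
\begin{eqnarray*}
l_1\:=\:l_2&=&[1],\\
l_3&=&2[1]+[2],\\
l_4&=&10[1]+2[2]+[3],\\
l_5&=&55[1]+12[2]+3[3]+[4],\\
l_6&=&379[1]+67[2]+14[3]+3[4]+[5].
\end{eqnarray*}
By theorem \ref{theoantipode}, the numbers of Jordan blocks of the antipode on $\malv_n$, for the two eigenvalues together, are the
following:
$$\begin{array}{|c|c|c|c|c|c|c|}
\hline
n&1&2&3&4&5&6\\
\hline
\mbox{size }1&1&2&4&15&72&465\\
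\mbox{size }2&0&0&1&3&16&87\\
\mbox{size }3&0&0&0&1&4&20\\
\mbox{size }4&0&0&0&0&1&4\\
\mbox{size }5&0&0&0&0&0&1\\
\hline
\end{array}$$

\end{document}
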